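\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,mathpazo}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{teo*}{Theorem}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\theoremstyle{definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\sm}{\mathrm{sm}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ks}{k^{\mathrm{sep}}}
\newcommand{\kp}{k^{\mathrm{perf}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
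\DeclareMathOperator{\SO}{SO}

\title{The largest smooth subgroup of a non-smooth parabolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a perfect field, the reduced subscheme of a parabolic subgroup scheme of a reductive group is a parabolic subgroup in the classical sense. Examples of Brion, Maccan and Srimathy show that over an imperfect field the largest smooth subgroup can be much smaller, and they ask for a geometric description of the groups that arise. We show that over a large imperfect field, for instance a separably closed or a local one, they are exactly the smooth pointwise stabilizers of those irreducible subvarieties of flag varieties in which the purely inseparable points are dense. Over any imperfect field of very good characteristic, we identify the completely reducible ones in terms of centralizers. We also show that in large characteristic all of these groups are cut out, over the separable closure, by finitely many smooth parabolics, and that this can fail in characteristics exponentially larger than the Coxeter number.
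\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over a field $k$ of characteristic $p>0$. A \emph{parabolic subgroup} of $G$ is a closed subgroup scheme $P$ such that $G/P$ is proper. When $P$ is smooth, $G/P$ is a flag variety. In positive characteristic most parabolic subgroups are not smooth, and they account for the remaining complete homogeneous spaces of $G$ with a rational point. Over an algebraically closed field they were classified by Wenzel \cite{Wenzel} for $p\ge5$ (see also \cite{HL}), and by Maccan for $p=2,3$. Brion, Maccan and Srimathy \cite{BMS} review this work and develop the theory over arbitrary fields.

The first invariant of $P$ is its largest smooth subgroup $P^{\sm}$. If $k$ is perfect, then $P^{\sm}=P_{\red}$ is a smooth parabolic, and $P$ is an infinitesimal thickening of it. If $k$ is imperfect, it is shown in \cite{BMS} that $P$ need not even contain a maximal torus of $G$. The following example indicates how far $P^{\sm}$ can be from a parabolic.

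\begin{exa}[A parabolic whose largest smooth subgroup is commutative]\label{E:intro}
Let $t\in k\smallsetminus k^p$, let $k'=k(t^{1/p})$, and let $G\cong\GL_p$ be the general linear group of the $k$-vector space $k'$. The kernel of the multiplication map $m\colon k'\otimes_kk'\to k'$ is a hyperplane defined over $k'$. Its Frobenius twist is defined over $k$, and the stabilizer of the twist, for the action of $G$ through Frobenius, is a parabolic subgroup $P\subseteq G$. An element $g\in G(k)$ lies in $P$ exactly when $m\circ(g\otimes1)$ is proportional to $m$, that is, when $g$ is multiplication by an element of $k'$. The same holds over the separable closure, so $P^{\sm}$ is the Weil restriction $\Res_{k'/k}\Gm$. It lies in no proper smooth parabolic subgroup of $G$.
\end{exa}

Among the open questions at the end of the introduction of \cite{BMS} is that of determining the groups $P^{\sm}$, by means of structural results that describe them geometrically. The purpose of this paper is to answer this question.

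Write $\ks$ and $\kp$ for the separable and perfect closures of $k$ in an algebraic closure $\kb$. Let $\Par_G$ be the scheme of smooth parabolic subgroups of $G$; over $\ks$ it is the disjoint union of the flag varieties of $G$. For a closed subscheme $W\subseteq\Par_G$, let $\Fix(W)$ be the largest smooth subgroup of $G$ fixing every geometric point of $W$. Recall that $k$ is \emph{large} if the rational points are dense in every smooth connected $k$-variety that has one. Separably closed fields and local fields are large. Our main result says that a single non-smooth parabolic behaves like an irreducible family of smooth ones.

\begin{teo*}
Let $G$ be a connected reductive group over an imperfect field $k$.
\begin{enumerate}[label={\bf(\Alph*)}]
\item\label{T:A} \textup{(Theorem \ref{T:Abody})} Suppose $k$ is large. The groups $P^{\sm}$, for $P\subseteq G$ parabolic, are exactly the groups $\Fix(W)$, for $W\subseteq\Par_G$ an integral closed subscheme in which $W(\kp)$ is dense.
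\item\label{T:B} \textup{(Theorems \ref{T:Bexist} and \ref{T:Bconv})} Let $C\subseteq G$ be a connected semisimple subgroup whose $k$-simple factors are isotropic over $\kp$. Let $\mu$ be a cocharacter of $G$ commuting with $C$, with associated smooth parabolic $P(\mu)$. Then
\[
\bigl(Z_G(C)\cap P(\mu)\bigr)^{\sm}
\]
is of the form $P^{\sm}$. If $p$ is very good for $G$, then every $G$-completely reducible group of the form $P^{\sm}$ arises in this way, and is the centralizer of a connected reductive subgroup.
\end{enumerate}
\end{teo*}

When $k$ is separably closed, the density condition in Theorem \ref{T:A} and the isotropy condition in Theorem \ref{T:B} are automatic. In that case, to decide whether a smooth subgroup $H$ is of the form $P^{\sm}$, it suffices to test the finitely many irreducible components $W$ of its fixed locus. Imperfection is needed in both statements, since over a perfect field only smooth parabolics occur. Largeness is used only to pass from $W$ to $P$. We can dispense with it for rational families (Proposition \ref{P:family}), which is how Theorem \ref{T:B} is obtained over all imperfect fields, but we do not prove Theorem \ref{T:A} without it.

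The subscheme $W$ need not be geometrically reduced, and so it may have no separable points. This is what allows the group in Example \ref{E:intro} to avoid every proper smooth parabolic. For a different pathology of non-smooth parabolics, the authors of \cite{BMS} expect that only small characteristics are affected, possibly in relation with the Coxeter number. The present phenomenon also disappears in large characteristic, but the threshold is much higher.

\setcounter{teoalpha}{2}
\begin{teoalpha}[Theorem \ref{T:Cbody} and Example \ref{E:chain}]\label{T:C}
Let $k$ be separably closed and imperfect, and let $N$ be the number of positive roots of $G$. If $p>2^NN!$, then for every parabolic $P\subseteq G$ there are smooth parabolic $k$-subgroups $Q_1,\dots,Q_s$, all of the same type, with
\[
P^{\sm}=(Q_1\cap\dots\cap Q_s)^{\sm}.
\]
If $p\le2^{(n-2)/4}$, then $\SL_n$ has a parabolic subgroup for which no such expression exists, whatever the types of the $Q_i$.
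\end{teoalpha}

Finally, the case of the general linear group shows that one should not expect to replace the description in Theorem \ref{T:A} by a list.

\begin{teoalpha}[Theorem \ref{T:Dbody}]\label{T:D}
Over any imperfect field $k$, the largest smooth subgroups of parabolic subgroups of general linear groups are, up to isomorphism, exactly the unit groups of finite dimensional associative $k$-algebras.
\end{teoalpha}

The proofs rest on one observation. Fixing a point of a flag variety is a quadratic condition, and a purely inseparable point of large degree, being geometrically a long jet, can impose as many conditions on quadrics as the whole variety on which it lies. We find such points on a Weil restriction. That varieties over large fields have many points outside any proper subfield is known from work of Fehm \cite{Fehm}; Lemma \ref{L:generic} is a statement of the same kind. Theorem \ref{T:B} relies on Serre's notion of complete reducibility \cite{Serre} and on results of Bate, Martin, R\"ohrle and Tange \cite{BMR,BMRT}. In Theorem \ref{T:D} we adapt the classical device of realizing an algebra by means of graphs of linear maps, as in \cite{Brenner}.

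\section{Parabolic subgroups and inseparable points}\label{S:par}

\subsection{Largest smooth subgroups}
Throughout, $G$ is a connected reductive $k$-group, and subgroups are closed subgroup schemes. A $k$-group scheme $H$ of finite type has a unique smooth subgroup $H^{\sm}$ with $H^{\sm}(\ks)=H(\ks)$, and its formation commutes with separable field extensions \cite[Lem.~C.4.1]{CGP}. Since separable points are dense in a smooth scheme, inclusions between smooth subgroups can be checked on $\ks$-points.

The scheme $\Par_G$ is smooth and projective over $k$ \cite[Exp.~XXVI, \S3]{SGA3}. We write $Q_y$ for the smooth parabolic corresponding to a point $y$. It is also the stabilizer of $y$ for the conjugation action of $G$.

Let $W\subseteq\Par_G$ be a closed subscheme. The elements of $G(\ks)$ that fix $W(\kb)$ pointwise form a Galois stable subgroup, which is closed for the Zariski topology. Its closure in $G_{\ks}$ has dense rational points, hence is a smooth subgroup, and it descends to $k$. This is the group $\Fix(W)$; thus
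\begin{equation}\label{E:fix}
\Fix(W)(\ks)=G(\ks)\cap\bigcap_{w\in W(\kb)}Q_w(\kb).
\end{equation}
A point $y\in\Par_G(\kp)$ determines a closed point of $\Par_G$ with only one geometric point above it, and we write $\Fix(y)$ for the corresponding group.

\subsection{Passing to the perfect closure}
The following dictionary is elementary; the Frobenius construction in it is the one used in \cite{BMS}.

\begin{lem}\label{L:dict}
The groups $P^{\sm}$, for $P\subseteq G$ parabolic, are exactly the groups $\Fix(y)$, for $y\in\Par_G(\kp)$.
\end{lem}

\begin{proof}
Let $P$ be parabolic. As $\kp$ is perfect, $Q=(P_{\kp})_{\red}$ is a smooth subgroup of $G_{\kp}$. The morphism $G_{\kp}/Q\to(G/P)_{\kp}$ is finite, so $Q=Q_y$ for some $y\in\Par_G(\kp)$. We have $P(\ks)=G(\ks)\cap Q(\kb)$, and therefore $P^{\sm}=\Fix(y)$.

Conversely, a point $y\in\Par_G(\kp)$ is defined over a finite extension $k'$ with $(k')^q\subseteq k$, for some power $q$ of $p$. Base change of $Q_y$ along the map $k'\to k$, $a\mapsto a^q$, gives a smooth parabolic $k$-subgroup $Q'\subseteq G^{(q)}$. Let $P$ be its preimage under the relative Frobenius $F\colon G\to G^{(q)}$. Then $G/P\cong G^{(q)}/Q'$ is proper. Moreover $P_{k'}=F^{-1}(Q_y^{(q)})$ has the same $\kb$-points as $Q_y$, so $P^{\sm}=\Fix(y)$.
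\end{proof}

\subsection{Quadrics}\label{S:quadrics}
The anticanonical bundle of $\Par_G$ is ample and $G$-linearized. We may therefore fix a representation $V$ of $G$ over $k$ and an equivariant closed embedding of $\Par_G$ in the space $\mathbb P(V)$ of lines in $V$.

\begin{lem}\label{L:quadric}
Let $\Sigma\subseteq\Par_G(\kb)$ be a subset containing a point $y\in\Par_G(\kp)$. Suppose that every quadratic form on $V$ which is defined over $k$ and vanishes at $y$ vanishes on $\Sigma$. Then an element of $G(\ks)$ fixes $y$ if and only if it fixes $\Sigma$ pointwise.
\end{lem}

\begin{proof}
Choose $v\in V\otimes_k\kp$ spanning $y$, and let $I$ be the kernel of the $k$-linear map $\operatorname{Sym}^2V^\vee\to\kp$ given by evaluation at $v$. The map $\ks\otimes_k\kp\to\kb$ is injective, so the quadratic forms over $\ks$ vanishing at $y$ are the elements of $\ks\otimes_kI$. All of them vanish on $\Sigma$. Now for $g\in G(\ks)$, the fixed locus of $g$ in $\mathbb P(V)$ is defined by the equation $gx\wedge x=0$, whose components are quadratic forms in $x$ over $\ks$. If they vanish at $y$, they vanish on $\Sigma$. The other implication holds because $y\in\Sigma$.
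\end{proof}

\section{Generic purely inseparable points}\label{S:generic}

From now on $k$ is imperfect. Let $k_1/k$ be a finite purely inseparable extension. Then $k_1$ is imperfect too, since a power of Frobenius maps $k_1$ into $k$. If $k$ is large, so is $k_1$ \cite[Prop.~1.2]{Pop}. We consider smooth geometrically integral $k_1$-varieties $U$ that satisfy one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item\label{H:large} $k$ is large and $U(k_1)\neq\emptyset$;
\item\label{H:rat} $U$ is a non-empty open subscheme of an affine space.
\end{enumerate}

\begin{lem}\label{L:generic}
Suppose $U$ is affine and satisfies \ref{H:large} or \ref{H:rat}, and let $E\subseteq k_1[U]$ be a finite dimensional $k_1$-subspace. Then there is a point $u\in U(\kp)$ at which no nonzero element of $E$ vanishes.
\end{lem}

\begin{proof}
We first construct a jet with the analogous property. Choose a point of $U(\kb)$ and \'etale coordinates $x_1,\dots,x_d$ vanishing there. Choose also power series $\varphi_1,\dots,\varphi_d\in\epsilon\,\kb[[\epsilon]]$ that are algebraically independent over $\kb$. Substituting $\varphi_i$ for $x_i$ in the completed local ring defines a homomorphism
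\[
\kb[U]\longrightarrow\kb[[\epsilon]].
\]
Its image is a domain of transcendence degree $d=\dim U$, so it is injective. Since $E$ is finite dimensional, there is a power $q$ of $p$ for which the induced map
\begin{equation}\label{E:jet}
E\otimes_{k_1}\kb\longrightarrow\kb[\epsilon]/(\epsilon^q)
\end{equation}
is injective.

Choose $t\in k_1\smallsetminus k_1^p$, put $k'=k_1(t^{1/q})$, and let $R=\Res_{k'/k_1}(U_{k'})$ be the Weil restriction \cite[\S7.6]{BLR}. Thus $R(B)=U(B\otimes_{k_1}k')$ for every $k_1$-algebra $B$. Since $\kb\otimes_{k_1}k'\cong\kb[\epsilon]/(\epsilon^q)$, the scheme $R_{\kb}$ is a jet scheme of $U_{\kb}$. It is an iterated affine bundle over $U_{\kb}$, so $R$ is smooth and geometrically integral. The set $R(k_1)$ is dense. In case \ref{H:large} this is because it contains $U(k_1)$ and $k_1$ is large. In case \ref{H:rat} it is because $R$ is open in an affine space and $k_1$ is infinite.

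Evaluation at a point of $R(B)$ is a $B$-linear map $B\otimes_{k_1}E\to B\otimes_{k_1}k'$. These maps form a morphism of trivial vector bundles on $R$. The locus where it is injective on fibers is open, and it is non-empty by \eqref{E:jet}. It therefore contains a $k_1$-point, which is a point $u\in U(k')$ of the required kind.
\end{proof}

\begin{pro}\label{P:family}
Suppose $U$ satisfies \ref{H:large} or \ref{H:rat}, and let $f\colon U\to(\Par_G)_{k_1}$ be a morphism. Then there is a parabolic subgroup $P\subseteq G$ with
\[
P^{\sm}(\ks)=\{g\in G(\ks): g\text{ fixes }f(u)\text{ for all }u\in U(\kb)\}.
\]
\end{pro}

\begin{proof}
Fixed loci are closed, so the right hand side does not change if we shrink $U$. We may thus assume that $U$ is affine, still satisfies \ref{H:large} or \ref{H:rat}, and maps into the complement of a hyperplane $x_0=0$ of $\mathbb P(V)$. Let $E\subseteq k_1[U]$ be the span of the functions $f^*(s/x_0^2)$, for $s$ a quadratic form on $V$. Take $u$ as in Lemma \ref{L:generic}, and put $y=f(u)$. A quadratic form over $k$ vanishing at $y$ then vanishes on $f(U(\kb))$. We conclude by Lemmas \ref{L:quadric} and \ref{L:dict}.
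\end{proof}

\section{Proof of Theorem \ref{T:A}}

For a smooth subgroup $H\subseteq G$, let $\Phi(H)\subseteq\Par_G$ be the reduced closure of the set of $\kp$-points that are fixed by $H(\ks)$. If $k$ is separably closed, this is the reduced fixed locus of $H$. We prove Theorem \ref{T:A} in the following sharper form.

\begin{teo}[Geometric description]\label{T:Abody}
Let $k$ be a large imperfect field, and let $H\subseteq G$ be a smooth subgroup. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{A1} $H=P^{\sm}$ for a parabolic subgroup $P\subseteq G$;
\item\label{A2} $H=\Fix(W)$ for an irreducible component $W$ of $\Phi(H)$;
\item\label{A3} $H=\Fix(W)$ for an integral closed subscheme $W\subseteq\Par_G$ in which $W(\kp)$ is dense.
\end{enumerate}
The implications \ref{A1}$\Rightarrow$\ref{A2}$\Rightarrow$\ref{A3} hold without the assumption that $k$ is large.
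\end{teo}

\begin{proof}
We will use two standard facts. Base change from $k$ to $\kp$ is a homeomorphism, and a dense set of rational points remains dense after any extension of the ground field.

Assume \ref{A1}, and write $H=\Fix(y)$ as in Lemma \ref{L:dict}. Then $y$ lies on some component $W$ of $\Phi(H)$. By the facts just recalled, $H(\ks)$ fixes every geometric point of $\Phi(H)$. Hence
\[
H\subseteq\Fix(W)\subseteq\Fix(y)=H,
\]
which gives \ref{A2}. The $\kp$-points are dense in $\Phi(H)$, and so in each of its components; thus \ref{A2} implies \ref{A3}.

Assume \ref{A3}. The scheme $W'=(W_{\kp})_{\red}$ is integral and has dense rational points. It is therefore geometrically integral, and its smooth locus has a $\kp$-point. This smooth locus, its immersion into $(\Par_G)_{\kp}$, and the point all descend to a finite subextension $k_1$ of $\kp/k$. We obtain a variety $U$ satisfying \ref{H:large}, and a morphism $f\colon U\to(\Par_G)_{k_1}$ for which $f(U(\kb))$ is dense in $W(\kb)$. By Proposition \ref{P:family} and \eqref{E:fix}, there is a parabolic $P$ with $P^{\sm}=\Fix(W)$.
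\end{proof}

\begin{exa}[Irreducibility is necessary]
Suppose $G$ is split and is not a torus. A split maximal torus $T$ is the intersection of two opposite Borel subgroups, so $T=\Fix(W)$ for a set $W$ of two rational points. But $T$ is not of the form $\Fix(y)$. Indeed, a smooth parabolic of $G_{\kb}$ containing $T_{\kb}$ is defined over $k$, so that $\Fix(y)=Q_y\neq T$ whenever $T$ fixes $y$.
\end{exa}

\section{Centralizers}\label{S:cent}

For a cocharacter $\lambda$ of $G$, let $P(\lambda)$ be the smooth parabolic of elements $g$ for which the limit of $\lambda(a)g\lambda(a)^{-1}$ exists as $a\to0$ \cite[\S2.1]{CGP}. If $G\subseteq\GL(M)$ is a faithful representation, then $P(\lambda)$ is the intersection of $G$ with the sum of the non-negative weight spaces of $\lambda$ in $\End(M)$.

Call a pair $(C,\mu)$ \emph{admissible} if $C\subseteq G$ is a connected semisimple subgroup, possibly trivial, whose $k$-simple factors are all isotropic over $\kp$, and $\mu\colon\Gm\to G$ is a $k$-cocharacter commuting with $C$. For such a pair, put
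\[
H(C,\mu)=\bigl(Z_G(C)\cap P(\mu)\bigr)^{\sm}.
\]

\subsection{Existence}

\begin{teo}\label{T:Bexist}
Let $k$ be any imperfect field. For every admissible pair $(C,\mu)$ there is a parabolic subgroup $P\subseteq G$ with $P^{\sm}=H(C,\mu)$.
\end{teo}

\begin{proof}
A nontrivial $\kp$-cocharacter of a $k$-simple factor of $C$ has nontrivial component in each of its geometric simple factors, because the Galois group permutes these transitively. Hence there are a finite purely inseparable extension $k_1/k$ and a cocharacter $\nu$ of $C_{k_1}$ whose image lies in no proper smooth connected normal subgroup of $C_{\kb}$.

Fix a faithful representation $M$ of $G$, and an integer $r$ greater than the absolute values of the weights of $\mu$ on $\End(M)$. The cocharacters $\mu$ and $\nu$ commute. Put $\lambda=\mu+r\nu$, and let $y_0\in\Par_G(k_1)$ correspond to $P(\lambda)$. By the choice of $r$ we have $P(\lambda)\subseteq P(\nu)$. We claim that, for $g\in G(\kb)$,
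\begin{equation}\label{E:orbit}
g\text{ fixes }C(\kb)\,y_0\text{ pointwise}\iff g\in Z_G(C)(\kb)\cap P(\mu)(\kb).
\end{equation}

Suppose $g$ fixes the orbit pointwise, so that $c^{-1}gc\in P(\lambda)(\kb)$ for all $c\in C(\kb)$. These conjugates span a $C_{\kb}$-submodule $D\subseteq\End(M)_{\kb}$, on which all weights of $\nu$ are non-negative. As $C$ is semisimple, it acts trivially on $\det D$, so these weights have sum zero. They therefore all vanish. The kernel of the action of $C_{\kb}$ on $D$ thus contains the image of $\nu$, and so is all of $C_{\kb}$. In particular $g$ centralizes $C$. On the other hand, if $g$ centralizes $C$, then $g$ fixes the orbit pointwise if and only if it lies in $P(\lambda)$. Since $g$ commutes with $\nu$, this holds if and only if it lies in $P(\mu)$. This proves \eqref{E:orbit}.

Let $U$ be the unipotent radical of the parabolic of $C_{k_1}$ attached to $-\nu$. As a $k_1$-variety it is an affine space, and $U\cdot(C_{k_1}\cap P(\nu))$ is open and dense in $C_{k_1}$ \cite[Props.~2.1.8 and 2.1.10]{CGP}. Since $\mu$ commutes with $C$, the group $C_{k_1}\cap P(\nu)$ fixes $y_0$. Hence $U(\kb)\,y_0$ is dense in $C(\kb)\,y_0$. Proposition \ref{P:family}, applied to $u\mapsto uy_0$, now gives the result by \eqref{E:orbit}.
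\end{proof}

\begin{exa}[Finite groups occur]
Let $p\neq2$, and let $G=\SO_{3n}$ be the group of the orthogonal sum of $n$ isotropic nondegenerate ternary quadratic forms. Take $C=\SO_3^n$ and $\mu$ trivial. The $n$ summands are absolutely irreducible and pairwise non-isomorphic representations of $C$, so $Z_G(C)$ consists of the sign changes of determinant one. Thus $G$ has a parabolic subgroup with $P^{\sm}\cong(\mathbb Z/2\mathbb Z)^{n-1}$.
\end{exa}

\subsection{The converse}
Following Serre \cite{Serre}, a smooth subgroup $L\subseteq G$ is \emph{$G$-completely reducible} if, whenever $L_{\kb}$ lies in a smooth parabolic of $G_{\kb}$, it lies in a Levi subgroup of that parabolic. Note that we always impose this condition over $\kb$. It holds if $L$ is linearly reductive, and it implies that $L^0$ is reductive. Recall that $p$ is \emph{very good} for $G$ if it is good for the root system and does not divide $n+1$ for any component of type $A_n$. We use the following results.

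\begin{teo}[Bate--Martin--R\"ohrle, Bate--Martin--R\"ohrle--Tange]\label{T:BMR}
Suppose $p$ is very good for $G$.
\begin{enumerate}[label=(\roman*)]
\item The centralizer of a smooth subgroup of $G$ is smooth \cite[Thm.~1.2]{BMRT}.
\item If $L$ is $G$-completely reducible, then so are $Z_G(L)$ and every smooth normal subgroup of $L$ \cite[Cor.~3.17 and Thm.~3.10]{BMR}. \qed
\end{enumerate}
\end{teo}

\begin{teo}\label{T:Bconv}
Suppose $p$ is very good for $G$. Let $P\subseteq G$ be parabolic, and let $L\subseteq P^{\sm}$ be a $G$-completely reducible subgroup. Then there is an admissible pair $(C,\mu)$ such that, with $C'=C\cdot\mu(\Gm)$, the group $Z_G(C')$ is $G$-completely reducible and
\begin{equation}\label{E:sandwich}
L\subseteq Z_G(C')\subseteq H(C,\mu)\subseteq P^{\sm}.
\end{equation}
In particular, every maximal $G$-completely reducible subgroup of $P^{\sm}$ is the centralizer of a connected reductive subgroup. If $P^{\sm}$ is itself $G$-completely reducible, then $P^{\sm}=Z_G(C')=H(C,\mu)$ for some admissible pair.
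\end{teo}

\begin{proof}
Let $Q=(P_{\kp})_{\red}$, and let $Z=Z_G(L)^0$. By Theorem \ref{T:BMR}, $Z$ is a smooth, $G$-completely reducible $k$-subgroup, and in particular it is reductive. Since $L_{\kb}$ lies in a Levi subgroup of $Q_{\kb}$, there is a cocharacter $\lambda$ of $Z_{\kb}$ with $P(\lambda)=Q_{\kb}$.

We first arrange that $\lambda$ is defined over $\kp$. The group $Q\cap Z_{\kp}$ is a smooth parabolic of $Z_{\kp}$, because over $\kb$ it is the parabolic attached to $\lambda$. Choose a maximal torus $T$ of this group over $\kp$. After conjugating $\lambda$ by a $\kb$-point of $Q\cap Z_{\kp}$, which does not change $P(\lambda)$, we may assume that it is a cocharacter of $T_{\kb}$. Its finitely many conjugates under $\Gal(\kb/\kp)$ all define $Q_{\kb}$. They therefore have the same sign on each root of $G_{\kb}$, relative to a maximal torus containing $T_{\kb}$. Their sum also defines $Q_{\kb}$, and we replace $\lambda$ by this sum.

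After replacing $\lambda$ by a positive multiple, we can write $\lambda=\mu+\nu$, where $\mu$ and $\nu$ are $\kp$-cocharacters of the maximal central torus and of the derived group of $Z$, respectively. Homomorphisms of tori descend along purely inseparable extensions, so $\mu$ is defined over $k$. Let $C$ be the product of those $k$-simple factors of $Z$ in which $\nu$ has a nontrivial component. Then $\nu$ is a cocharacter of $C_{\kp}$, and $(C,\mu)$ is admissible.

The group $C'$ is normal in $Z$. By Theorem \ref{T:BMR} it is $G$-completely reducible, and $Z_G(C')$ is smooth and $G$-completely reducible. The first inclusion in \eqref{E:sandwich} holds because $C'\subseteq Z$, and the second because an element commuting with $\mu$ lies in $P(\mu)$. Finally, an element of $H(C,\mu)(\ks)$ commutes with $\nu$ and lies in $P(\mu)$. It therefore lies in $P(\lambda)=Q$, and hence in $P^{\sm}$. The last two assertions follow from \eqref{E:sandwich}.
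\end{proof}

\section{Intersections of smooth parabolics}\label{S:int}

In this section $k$ is separably closed and imperfect, and $N$ is the number of positive roots of $G$.

\subsection{Large characteristic}
We need a familiar form of B\'ezout's theorem.

\begin{lem}\label{L:bezout}
Let $\mathcal A$ be an ample line bundle on an integral projective $k$-scheme $X$. Let $Z$ be an irreducible component, with its reduced structure, of the common zero set of a family of sections of $\mathcal A$. Then $\deg_{\mathcal A}Z\le\deg_{\mathcal A}X$.
\end{lem}

\begin{proof}
If $Z\neq X$, some section in the family is nonzero on $X$. Let $X'$ be a component of its divisor containing $Z$. Then $\deg_{\mathcal A}X'\le\deg_{\mathcal A}X$, and $Z$ is a component of the common zero set of the restricted sections on $X'$. We conclude by induction on the dimension.
\end{proof}

\begin{teo}\label{T:Cbody}
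Suppose $p>2^NN!$. The groups $P^{\sm}$, for $P\subseteq G$ parabolic, are exactly the groups
\[
\Bigl(\bigcap_{w\in W(k)}Q_w\Bigr)^{\sm},
\]
for $W$ a geometrically integral closed subvariety of a flag variety of $G$. Finitely many $w$ suffice in the intersection.
\end{teo}

\begin{proof}
If $W$ is geometrically integral, then $W(k)$ is dense in $W_{\kb}$, so the displayed group is $\Fix(W)$. It is of the form $P^{\sm}$ by Theorem \ref{T:Abody}, and finitely many $w$ suffice because $G$ is Noetherian.

Conversely, let $H=P^{\sm}$. By Theorem \ref{T:Abody} we have $H=\Fix(W)$, where $W$ is an irreducible component of the reduced fixed locus of $H(k)$ in a flag variety $Y$. As $k$ is separably closed, $W$ is geometrically irreducible. It remains to show that it is geometrically reduced.

Let $B$ be a Borel subgroup, and let $\pi\colon G/B\to Y$ be the projection, a Zariski locally trivial bundle whose fibers are flag varieties. Let $\mathcal L$ be the ample line bundle on $G/B$ attached to the sum of all the fundamental weights. By Weyl's dimension formula $\chi(\mathcal L^{\otimes m})=(m+1)^N$, so $\mathcal L$ has degree $N!$. Let $\mathcal M$ be the line bundle on $Y$ attached to the sum of those fundamental weights that come from $Y$. Then $\mathcal M$ is very ample, and $\mathcal L\otimes\pi^*\mathcal M^{-1}$ is globally generated \cite[II.4.4, II.8.5]{Jantzen}.

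In the embedding of $Y$ defined by $\mathcal M$, every $h\in H(k)$ acts by a projective transformation defined over $k$. Its fixed set is therefore the common zero set of sections of $\mathcal M^{\otimes2}$. It follows that the preimage under $\pi$ of the fixed set of $H(k)$ is the common zero set of sections of $\mathcal A=\mathcal L^{\otimes2}$. The integral scheme $\widetilde W=\pi^{-1}(W)$ is a component of this preimage, so Lemma \ref{L:bezout} gives
\[
\deg_{\mathcal A}\widetilde W\le2^NN!<p.
\]
The multiplicity of $\widetilde W_{\kb}$ at its generic point divides this degree, and it is a power of $p$ \cite[\S9.1]{BLR}. It is therefore equal to one. Thus the function field of $\widetilde W$ is separable over $k$, and so is its subfield $k(W)$. Hence $W$ is geometrically reduced.
\end{proof}

\subsection{The bound must be at least exponential}
We have not tried to optimize the bound in Theorem \ref{T:Cbody}, but the next example shows that it cannot be replaced by a polynomial in the rank. It completes the proof of Theorem \ref{T:C}. The example encodes the equation $x^p=t$ by repeated squaring, and then applies the rank one duality familiar from the theory of reflexive operator algebras (compare \cite{Larson}).

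\begin{exa}[Failure in exponentially large characteristic]\label{E:chain}
Suppose $p\le2^{(n-2)/4}$. The binary expansion of $p$ provides integers
\[
0=e_0<1=e_1<e_2<\dots<e_r=p,\qquad r\le2\log_2p+1,
\]
such that each $e_i$ with $i\ge2$ is a sum $e_j+e_l$ with $1\le j,l<i$. Then $m=n-r$ is at least $r$. Choose $t\in k\smallsetminus k^p$, and put $\theta=t^{1/p}$ and $k'=k(\theta)$. Indexing coordinates from $0$, define
\[
w=(\theta^{e_0},\dots,\theta^{e_{r-1}})\in(k')^r,\qquad v=(\theta^{e_0},\dots,\theta^{e_{r-1}},0,\dots,0)\in(k')^m.
\]
Let $G=\SL(k^m\oplus k^r)$. Let $y\in\Par_G(k')$ correspond to the stabilizer of the subspace $k'v\oplus w^\perp$, where the orthogonal is taken for the standard bilinear form. By Lemma \ref{L:dict}, the group $H=\Fix(y)$ is of the form $P^{\sm}$. We will find an element of $G(k)$ which is not in $H$, but which lies in every smooth parabolic $k$-subgroup containing $H$.

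For an $r\times m$ matrix $b$ over $k$, define $u_b\in G(k)$ by $u_b(x,z)=(x,z+bx)$. Then $u_b\in H(k)$ if and only if $b$ lies in
\[
S=\{b: w^{\mathsf T}bv=0\}.
\]
Write $E_{ij}$ for the elementary matrices, and put $u=u_{E_{00}}$. Since $w^{\mathsf T}E_{00}v=1$, we have $u\notin H(k)$.

We claim that $E_{00}x\in Sx$ for every $x\in k^m$. If not, there is a vector $z\in k^r$ with $z^{\mathsf T}bx=0$ for all $b\in S$, and with $z_0x_0\neq0$. Rescale so that $x_0=z_0=1$. The space $S$ contains the matrices
\[
\begin{array}{ll}
E_{0i}-E_{i0}&\text{for }1\le i<r,\\
E_{0i}-E_{jl}&\text{for }e_i=e_j+e_l\text{ and }j,l<i<r,\\
tE_{00}-E_{jl}&\text{for }p=e_j+e_l\text{ and }j,l<r.
\end{array}
\]
The first family gives $z_i=x_i$ for $i<r$. The second then gives $x_i=x_1^{e_i}$ for $i<r$, by induction. The third gives $x_1^p=t$, contrary to the choice of $t$. This proves the claim.

Now let $D\subseteq k^m\oplus k^r$ be a subspace stable under $H(k)$. The group $H(k)$ contains the maps $(x,z)\mapsto(a^rx,a^{-m}z)$ for $a\in k^\times$, so $D=D_1\oplus D_2$ with $D_1\subseteq k^m$ and $D_2\subseteq k^r$. Stability under the $u_b$ with $b\in S$ gives $SD_1\subseteq D_2$, and the claim then gives $E_{00}D_1\subseteq D_2$. Thus $u$ preserves $D$. Since smooth parabolic $k$-subgroups of $G$ are stabilizers of flags of $k$-subspaces, each one containing $H$ also contains $u$. Consequently $H$ is not the largest smooth subgroup of an intersection of such subgroups.
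\end{exa}

\section{General linear groups}\label{S:GL}

Here $k$ is any imperfect field. For a finite dimensional associative unital $k$-algebra $A$, let $\GL_1(A)$ be its group of units, an open subscheme of the affine space of $A$.

\begin{teo}\label{T:Dbody}
If $P\subseteq\GL(M)$ is parabolic, then $P^{\sm}=\GL_1(A)$ for a $k$-subalgebra $A\subseteq\End(M)$. Conversely, for every $k$-algebra $A$ of dimension $d\ge1$ there is a parabolic subgroup $P\subseteq\GL_{2d}$ with $P^{\sm}\cong\GL_1(A)$.
\end{teo}

\begin{proof}
The group $(P_{\kp})_{\red}$ is the stabilizer of a flag in $M\otimes_k\kp$. Let $A\subseteq\End(M)$ be the algebra of $k$-endomorphisms preserving this flag. It is the kernel of a $k$-linear map from $\End(M)$ to a $\kp$-vector space. Since $\ks\otimes_k\kp=\kb$, the $\ks$-endomorphisms preserving the flag are the elements of $A\otimes_k\ks$. An element of this algebra that is invertible as an endomorphism is a unit of the algebra, so $P^{\sm}=\GL_1(A)$.

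For the converse, let $M=A\oplus A$. For $b\in A_{\kb}$, let $\rho_b$ be right multiplication by $b$, and let $\Gamma_b\subseteq M_{\kb}$ be its graph. The map $b\mapsto\Gamma_b$ is a $k$-morphism from an affine space to a Grassmannian. An automorphism $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ of $M_{\ks}$ preserves every $\Gamma_b$ if and only if
\[
\gamma+\delta\rho_b=\rho_b\alpha+\rho_b\beta\rho_b\qquad\text{for all }b\in A_{\kb}.
\]
Taking $b$ to be a variable scalar gives $\beta=\gamma=0$ and $\delta=\alpha$. The condition then says that $\alpha$ commutes with all right multiplications, that is, $\alpha$ is left multiplication by a unit of $A_{\ks}$. Proposition \ref{P:family} therefore provides a parabolic $P$ for which $P^{\sm}$ is $\GL_1(A)$, acting diagonally on $M$.
\end{proof}

A similar computation bears on another question in \cite{BMS}, namely the classification of parabolic subgroups up to conjugacy by $G(k)$. We do not give such a classification. The next example shows that it would include the classification of pairs of matrices, as one may expect from the representation theory of bimodules over field extensions \cite{DR}.

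\begin{exa}[The conjugacy problem is wild]
Let $q\ge9$ be a power of $p$, let $\theta=t^{1/q}$ with $t\in k\smallsetminus k^p$, and let $G=\GL_{2d}$. To a pair $a=(a_1,a_2)$ of $d\times d$ matrices over $k$, attach the graph of
\[
\varphi_a=\theta+\theta^3a_1+\theta^4a_2,
\]
a subspace of $k(\theta)^{2d}$. Let $P_a\subseteq G$ be the parabolic obtained from its stabilizer as in the proof of Lemma \ref{L:dict}, using the $q$-power Frobenius. All the $P_a$ are conjugate over $\kb$. An element $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in G(k)$ conjugates $P_a$ to $P_{a'}$ if and only if it carries one graph to the other, that is,
\[
\gamma+\delta\varphi_a=\varphi_{a'}\alpha+\varphi_{a'}\beta\varphi_a.
\]
The elements $1,\theta,\dots,\theta^8$ are linearly independent over $k$. Comparing coefficients shows that the equation is equivalent to $\beta=\gamma=0$, $\delta=\alpha$ and $\alpha a_i=a_i'\alpha$ for $i=1,2$. Hence $P_a$ and $P_{a'}$ are conjugate under $G(k)$ if and only if the pairs $a$ and $a'$ are simultaneously conjugate.
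\end{exa}

\end{document}
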